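# A Mad Family Where Every Set Has the Baire Property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that ZF + DC + "every set of reals has the Baire property" is consistent with the existence of a mad family, even a $\Pi^1_1$ one. No large cardinal is needed: such a family exists in Shelah's model for the Baire property, when that model is built over $\mathbf L$. The family is assembled from Cohen reals over countable models. Such a real may cease to be Cohen in a generic extension of the model and still split every infinite set there. We prove that this happens for all sweet forcing notions, and for all nep forcing notions in whose extensions every countable family is split by some old function.

## Annotated Content

**Section 0: Introduction.** We state the question, the earlier results and our two theorems.

**Section 1: Basic definitions.** We define Cohen-splitting forcing notions, and recall sweetness and nep (non-elementary properness).

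**Section 2: A family that grows with the universe.** We build $\aleph_1$ forests whose branches form a mad family in every Cohen-splitting extension.

**Section 3: Sweetness suffices.** Sweet forcing notions are Cohen-splitting, and so are their c.c.c. unions.

**Section 4: The model.** We answer the question.

**Section 5: For nep forcing, some old splitter suffices.** Passing through a non-elementary model, we get from one old splitting function to all Cohen reals.

**Section 6: Open problems.**

## 0. Introduction

A *mad family* is an infinite family of infinite subsets of $\omega$ which is maximal with respect to having pairwise finite intersections. Mathias [Ma] proved that there is no analytic one, and Törnquist [To2] that there is none in Solovay's model. It is natural to ask which regularity property of that model is responsible.

The Ramsey property suffices. This was proved by Schrittesser and Törnquist [ST1] under a uniformization hypothesis, and by He, Luo and Zhang [HLZ] without it. Lebesgue measurability does not suffice, by Horowitz and Shelah [HS]. Their theorem concerns the regularity properties attached to ${}^\omega\omega$-bounding forcing notions, so it does not reach Cohen forcing. This leaves:

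**Question 0.1.** Assume ZF + DC, and that every set of reals has the Baire property. Does it follow that there is no mad family?

As far as we know, this has remained open. The closest results concern low projective levels. Brendle and Khomskii [BK] obtained a $\Pi^1_1$ mad family in the Hechler extension of $\mathbf L$, where all $\boldsymbol\Sigma^1_2$ sets have the Baire property. Schrittesser and Törnquist [ST2] obtained one after adding a Laver real to $\mathbf L$.

**Theorem 0.2.** If ZF is consistent, then so is

$$\mathrm{ZF}+\mathrm{DC}+\text{“every set of reals has the Baire property”}+\text{“there is a }\Pi^1_1\text{ mad family”}.$$

Call a mad family *completely separable* if every set which is not almost covered by finitely many members contains a member. Theorem 0.2 will follow from case (b) of the next theorem, whose terms are defined in §1.

**Theorem 0.3.** Assume $\mathbf V=\mathbf L$. There is one $\Sigma^1_2$ formula which defines a completely separable mad family in $\mathbf V^{\mathbb P}$ in each of the following cases:

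- (a) $\mathbb P$ is sweet;
- (b) $\mathbb P$ is c.c.c. and is the union of an increasing $\omega_1$-sequence of sweet complete subforcings;
- (c) $\mathbb P$ is absolutely nep and absolutely satisfies $(\otimes)$ of 1.5.

**Discussion 0.4.** The Baire property for $\boldsymbol\Sigma^1_2$ sets already gives dominating reals over $\mathbf L$. These destroy every mad family of $\mathbf L$, so our family has to acquire new members in the extension.

Our approach has a parallel in Shelah [Sh630, §§7, 11]. To see whether an object built by diagonalization survives a forcing, take one real generic over a countable model $N$, and ask how much of its genericity is left over $N[G]$. In §11 of that paper what is left of a Cohen real is unboundedness; here it is splitting. For definable forcing we follow the method of that paper, collapsing part of $N$ and taking a condition generic over the resulting non-elementary model (§5). The forcing for the Baire property is not presented by a definition, and there the sequential clause of sweetness takes the place of definability (§3).

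**History.** Mad families which are unions of $\aleph_1$ perfect sets come from [BK]. Brendle and Raghavan [BR] obtained them from sequences of partitions which split on a club, and §2 is a variant of their construction. Splitting families were known to survive Hechler forcing [BD], Souslin c.c.c. forcing [JuSh] and, in the $\omega$-splitting form, Laver forcing [Do]. The new steps are 3.1 and 5.1.

**Notation.** We work in ZFC. A stronger condition is the larger one. Names carry a dot. For a regular $\chi$, $\mathcal H(\chi)$ is the family of sets hereditarily of size $<\chi$. The finite-condition collapse of $\lambda$ to $\omega$ is $\mathrm{Levy}(\aleph_0,\lambda)$.

## 1. Basic definitions

**Definition 1.1.**

1. $X$ is the compact space of all $h:\omega\to\omega$ with $h(n)\le n$ for all $n$. Cohen forcing $\mathbb C$ consists of the finite initial segments of members of $X$.
2. $h\in X$ is *Cohen over* $N$ if every dense subset of $\mathbb C$ belonging to $N$ contains an initial segment of $h$.
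3. $h$ *splits* $A\subseteq\omega$ if $A\cap h^{-1}\{k\}$ is infinite for every $k<\omega$.
4. $h$ *splits over* $M$ if it splits every infinite subset of $\omega$ belonging to $M$.

**Definition 1.2.** A forcing notion $\mathbb P$ is *Cohen-splitting* if, for every large enough regular $\chi$, a club of countable $N\prec(\mathcal H(\chi),\in)$ satisfy:

$(*)_N$ if $p\in\mathbb P\cap N$ and $h$ is Cohen over $N$, then some $q\ge p$ forces that $h$ splits over $N[\dot G]$.

We do not ask that $h$ remain Cohen over $N[G]$. That would fail for any forcing which makes the old reals meagre.

**Definition 1.3** ([Sh176, §7]). $\mathbb P$ is *sweet* if there are a dense $D\subseteq\mathbb P$ and equivalence relations $E_n$ on $D$, for $n<\omega$, such that:

- (a) $E_n$ has countably many classes, and $E_{n+1}$ refines $E_n$;
- (b) each $E_n$-class is directed;
- (c) if $p_i\mathrel{E_i}p_\omega$ for all $i<\omega$, then for each $n$ the set $\{p_i:n\le i\le\omega\}$ has an upper bound in $p_\omega/E_n$;
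- (d) if $p\le q$ are in $D$ and $n<\omega$, then for some $k$ every member of $p/E_k$ has an extension in $q/E_n$.

Only (a) and (c) will be used.

**Definition 1.4** (a special case of [Sh630, §1]). Let the conditions of $\mathbb P$ be reals, and let $\mathbb P$ and its order be $\Sigma^1_1$ in a real parameter.

1. A *candidate* is a countable transitive model of $\mathrm{ZFC}^-$ + "$\beth_\omega$ exists" which contains the parameter. For a candidate $M$ we have $\mathbb P^M=\mathbb P\cap M$, with the same order.
2. $\mathbb P$ is *nep* if for every candidate $M$ and $p\in\mathbb P\cap M$, some $q\ge p$ forces that $\dot G\cap M$ is a filter on $\mathbb P^M$ generic over $M$.
3. A property of $\mathbb P$ holds *absolutely* if it holds in $\mathbf V$ and, with $\mathbb P$ reinterpreted, in every extension of $\mathbf V$ by some $\mathrm{Levy}(\aleph_0,\lambda)$.

**Definition 1.5.** $\mathbb P$ satisfies $(\otimes)$ if it forces that, for every sequence $\langle A_n:n<\omega\rangle$ of infinite subsets of $\omega$, some $h\in X$ from the ground model splits every $A_n$.

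## 2. A family that grows with the universe

**Definition 2.1.** A *forest* $T$ is a strict partial order $\prec_T$ on $\omega$, contained in the usual order, in which the predecessors of each element form a chain. A *branch* is an infinite, downward closed chain. An *antichain* is a set of pairwise incomparable elements.

Every infinite chain is contained in a branch, namely its downward closure. Two branches of $T$ containing $z$ agree below $z$, so distinct branches are almost disjoint.

Fix a recursive bijection $\#$ from the finite subsets of $\omega$ onto $\omega$.

**Definition 2.2.** Let $h\in X$, and let $\bar S=\langle S_i:i<\omega\rangle$ be a sequence of forests. A set $\{y_0<\dots<y_n\}$ is *admissible* if:

- (a) $h(y_j)=\#\{y_0,\dots,y_{j-1}\}$ for every $j\le n$;
- (b) $y_j$ and $y_l$ are incomparable in $S_i$ whenever $i\le j<l\le n$.

Let $T(h,\bar S)$ be the relation in which $y\prec z$ iff $y<z$ and $y$ belongs to an admissible set with maximum $z$.

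**Proposition 2.3.**

1. $T(h,\bar S)$ is a forest. Its branches are the infinite sets all of whose nonempty finite initial segments are admissible.
2. A branch of $T(h,\bar S)$ meets a chain of $S_i$ in at most $i+1$ points.
3. Suppose $Y_0\supseteq Y_1\supseteq\cdots$, each $Y_i$ is an antichain of $S_i$, and $h$ splits each $Y_i$. Then $Y_0$ contains a branch of $T(h,\bar S)$.

*Proof.* 1) Nonempty initial segments of admissible sets are admissible. By (a), an admissible set is determined by its maximum. So if $s$ is admissible and $z\in s$, the predecessors of $z$ are exactly the members of $s\cap z$. Both assertions follow.

2) If the branch is $\{y_0<y_1<\cdots\}$, then $\{y_j:j\ge i\}$ is an antichain of $S_i$ by (b).

3) Choose by induction $y_j\in Y_j$, larger than the earlier points, with $h(y_j)=\#\{y_0,\dots,y_{j-1}\}$. This is possible because $h$ splits $Y_j$. If $i\le j<l$, then $y_j,y_l\in Y_i$, so (b) holds too. ∎

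The definition of $T(h,\bar S)$ is arithmetical, so 2.3 holds for the same forests in every extension of the universe.

**Choice 2.4.** Assume CH. List the dense subsets of $\mathbb C$ as $\langle D_\xi:\xi<\omega_1\rangle$. For $0<\alpha<\omega_1$ choose a surjection $e_\alpha:\omega\to\alpha$, and $h_\alpha\in X$ with an initial segment in each $D_\xi$, $\xi<\alpha$.

Let $T_0$ be the binary tree in which $2n+1$ and $2n+2$ are the immediate successors of $n$. For $\alpha>0$ let

$$T_\alpha=T\bigl(h_\alpha,\langle T_{e_\alpha(i)}:i<\omega\rangle\bigr).$$

In any generic extension, $\mathcal A$ denotes the set of all branches, old or new, of these forests.

If $\mathbf V=\mathbf L$, we list the $D_\xi$ in increasing $<_{\mathbf L}$-order, and take $e_\alpha$ and $h_\alpha$ to be $<_{\mathbf L}$-least.

**Proposition 2.5.** In every generic extension, $\mathcal A$ is an infinite almost disjoint family. If $\mathbf V=\mathbf L$, it is defined in all of them by one $\Sigma^1_2$ formula.

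*Proof.* The forest $T_0$ has infinitely many branches. Distinct branches of one forest are almost disjoint. If $\beta<\alpha$, then $\beta=e_\alpha(i)$ for some $i$, so by 2.3(2) the branches of $T_\alpha$ are almost disjoint from those of $T_\beta$.

Suppose $\mathbf V=\mathbf L$. If $\mathbf L_\gamma\models\mathrm{ZFC}^-$ and $\alpha$ is countable in $\mathbf L_\gamma$, then $\mathbf L_\gamma$ computes $T_\alpha$ correctly. Indeed, each choice in 2.4 is of the $<_{\mathbf L}$-least object with an absolute property. Every $\alpha<\omega_1^{\mathbf L}$ is countable in such an $\mathbf L_\gamma$ with $\gamma<\omega_1^{\mathbf L}$. Hence $A\in\mathcal A$ iff some countable $\mathbf L_\gamma\models\mathrm{ZFC}^-$ computes a forest $T_\alpha$ of which $A$ is a branch. This is $\Sigma^1_2$. ∎

**Proposition 2.6.** Assume CH, and let $\mathbb P$ be Cohen-splitting. Then $\mathbb P$ forces that:

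1. $\mathcal A$ is mad;
2. $\mathcal A$ is completely separable.

*Proof.* 1) Suppose $p$ forces that $\dot Y$ is infinite and almost disjoint from every member of $\mathcal A$. Choose $N$ satisfying $(*)_N$ and containing $\mathbb P$, $p$, $\dot Y$ and the sequences of 2.4. Let $\delta=N\cap\omega_1$.

The dense subsets of $\mathbb C$ in $N$ are the $D_\xi$ with $\xi<\delta$, so $h_\delta$ is Cohen over $N$. Take $q\ge p$ forcing that $h_\delta$ splits over $N[\dot G]$. Let $G\ni q$ be generic and put $Y=\dot Y[G]$. Recall that $N[G]\prec\mathcal H(\chi)^{\mathbf V[G]}$.

The set $Y$ contains no infinite chain of any $T_\alpha$, since such a chain would lie in a member of $\mathcal A$. Also $T_{e_\delta(i)}\in N$ for every $i$. So Ramsey's theorem and elementarity let us choose infinite sets

$$Y\supseteq Y_0\supseteq Y_1\supseteq\cdots,\qquad Y_i\in N[G],$$

with $Y_i$ an antichain of $T_{e_\delta(i)}$. Neither $e_\delta$ nor the whole sequence of the $Y_i$ need belong to $N[G]$.

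Now $h_\delta$ splits every $Y_i$. By 2.3(3), $Y$ contains a branch of $T_\delta$, a contradiction.

2) In the extension, let $I$ be the ideal generated by $\mathcal A$ and the finite sets. We use the following theorem of Mathias [Ma]: for a mad family $\mathcal A$, the complement of $I$ is a happy family, so every $2$-colouring of the pairs from a set outside $I$ has a homogeneous set outside $I$.

Every chain of a $T_\alpha$ belongs to $I$. Hence every set outside $I$ contains an antichain of $T_\alpha$ which is outside $I$. Now suppose $p$ forces that $\dot Y\notin I$, and repeat the proof of (1), choosing each $Y_i$ outside $I$. We get an extension of $p$ forcing that $\dot Y$ contains a member of $\mathcal A$. ∎

## 3. Sweetness suffices

Let $\dot A$ be a $\mathbb P$-name which every condition forces to be an infinite subset of $\omega$. Put

$$Z(\dot A)=\{h\in X:\text{ some condition forces that }h\text{ does not split }\dot A\}.$$

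**Lemma 3.1.** If $\mathbb P$ is sweet, then $Z(\dot A)$ is meagre.

*Proof.* Suppose not, and let $D$ and the $E_n$ be as in 1.3. For each $h\in Z(\dot A)$ choose $p_h\in D$ and $k_h,m_h<\omega$ such that

$$p_h\Vdash \dot A\cap h^{-1}\{k_h\}\subseteq m_h .$$

There are $k,m$ for which $Z=\{h\in Z(\dot A):k_h=k,\ m_h=m\}$ is not meagre.

For $n<\omega$ and an $E_n$-class $C$, let $Z_C=\{h\in Z:p_h\in C\}$. There are countably many such sets, and the closure of each has nowhere dense boundary. Choose $h^*\in Z$ outside all these boundaries, and let $C_n=p_{h^*}/E_n$.

Since $h^*\in Z_{C_n}$, the point $h^*$ is interior to the closure of $Z_{C_n}$. So we can choose

$$k\le\ell_0<\ell_1<\ell_2<\cdots$$

such that $Z_{C_n}$ is dense in the neighbourhood determined by $h^*\restriction\ell_n$.

Having fixed the whole sequence of the $\ell_n$, choose for each $n$ a function $g_n\in Z_{C_n}$ which extends $h^*\restriction\ell_n$ and is constantly $k$ on $[\ell_n,\ell_{n+1})$. Then

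$$p_{g_n}\mathrel{E_n}p_{h^*}\qquad\text{and}\qquad p_{g_n}\Vdash\dot A\cap[\ell_n,\ell_{n+1})\subseteq m .$$

By 1.3(c), the conditions $p_{g_n}$ have a common upper bound $q$. The intervals $[\ell_n,\ell_{n+1})$ cover $\omega\setminus\ell_0$. So $q$ forces $\dot A\subseteq\max(m,\ell_0)$, a contradiction. ∎

**Proposition 3.2.** If $\mathbb P$ is as in 0.3(a) or 0.3(b), then $\mathbb P$ is Cohen-splitting.

*Proof.* We first check that $Z(\dot A)$ is always meagre. In case (a) this is 3.1.

In case (b), write $\mathbb P=\bigcup_{\alpha<\omega_1}\mathbb P_\alpha$ as in the hypothesis. For each $n$ choose a maximal antichain deciding "$n\in\dot A$". By the c.c.c., all these antichains lie in one $\mathbb P_\alpha$, so we may take $\dot A$ to be a $\mathbb P_\alpha$-name. By 3.1, for a comeagre set of $h$, the forcing $\mathbb P_\alpha$ forces that $h$ splits $\dot A$. As $\mathbb P_\alpha$ is a complete subforcing, $\mathbb P$ forces the same.

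Now let $\mathbb P\in N\prec\mathcal H(\chi)$, with $N$ countable, and let $h$ be Cohen over $N$. For each $\dot A\in N$ as above, $N$ contains a sequence of closed nowhere dense sets covering $Z(\dot A)$. Hence $h\notin Z(\dot A)$, that is, every condition forces that $h$ splits $\dot A$.

Every infinite subset of $\omega$ in $N[G]$ has such a name in $N$. So $(*)_N$ holds with $q=p$. ∎

By 2.5, 2.6 and 3.2, cases (a) and (b) of Theorem 0.3 are proved.

## 4. The model

We quote two results.

**Fact 4.1** (Shelah [Sh176, §7]; see also [JuRo]). Assume CH. There is a c.c.c. forcing notion $\mathbb P$, which is the union of an increasing sequence $\langle\mathbb P_\alpha:\alpha<\omega_1\rangle$ of sweet complete subforcings, such that in $\mathbf V^{\mathbb P}$ every set of reals definable from reals and ordinals has the Baire property.

**Fact 4.2** (Törnquist [To1]). If there is a $\Sigma^1_2$ mad family, then there is a $\Pi^1_1$ mad family.

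*Proof of Theorem 0.2.* Start with $\mathbf V=\mathbf L$. Let $\mathbb P$ be as in 4.1, let $G$ be generic, and let $\mathbf W=\mathbf L(\mathbb R)^{\mathbf V[G]}$.

Since $\mathbf V[G]$ satisfies ZFC, $\mathbf W$ satisfies ZF + DC. Every set of reals in $\mathbf W$ is definable in $\mathbf V[G]$ from a real and ordinals, so it has the Baire property there. The witness is coded by a real, and so belongs to $\mathbf W$.

By 0.3(b), $\mathcal A$ is a $\Sigma^1_2$ mad family in $\mathbf V[G]$. By 4.2 there is also a $\Pi^1_1$ one. Both belong to $\mathbf W$, and both are mad there, since $\mathbf W$ has the same reals as $\mathbf V[G]$. ∎

**Conclusion 4.3.** The answer to Question 0.1 is no, even for $\Pi^1_1$ mad families. The same model also has a $\Sigma^1_2$ completely separable mad family.

## 5. For nep forcing, some old splitter suffices

In $(\otimes)$ the splitting function is arbitrary and may depend on the generic filter. In 2.6 the function $h_\delta$ is given in advance. For nep forcing the first property yields the second. The argument follows the pattern of [Sh630, §§7, 11], but uses no theorem from there.

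**Theorem 5.1.** If $\mathbb P$ is absolutely nep and absolutely satisfies $(\otimes)$, then $\mathbb P$ is Cohen-splitting.

*Proof.* Let $H=\mathcal H(\beth_\omega^+)$ and $\lambda=|H|$. Let $\psi(h,p,H)$ be the statement:

> some $q\ge p$ in $\mathbb P$ forces that $\dot G\cap H$ is a filter on $\mathbb P\cap H$ generic over $H$, and that $h$ splits over $H[\dot G\cap H]$.

Fix $p\in\mathbb P$. Let $\mathbf V_1$ be an extension of $\mathbf V$ by $\mathrm{Levy}(\aleph_0,\lambda)$. In $\mathbf V_1$, the set $H$ is a candidate.

**Claim 5.1.1.** In $\mathbf V_1$ there is $h$, Cohen over $\mathbf V$, such that $\psi(h,p,H)$.

*Proof of the claim.* In $\mathbf V_1$, list the dense open subsets of $\mathbb C$ from $\mathbf V$ in type $\omega$. Build $z\in X$ and consecutive finite intervals $J_0,J_1,\dots$ covering $\omega$, as follows. We arrange that every condition with domain $J_0\cup\dots\cup J_k$ which agrees with $z$ on $J_k$ lies in the first $k$ sets of the list. This is possible since at each step there are only finitely many initial segments to treat. Any member of $X$ which agrees with $z$ on infinitely many $J_k$ is then Cohen over $\mathbf V$.

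By nep in $\mathbf V_1$, take $q_0\ge p$ forcing that $\dot G\cap H$ is generic over $H$. Let $G\ni q_0$ be generic over $\mathbf V_1$. In $\mathbf V_1[G]$, list the infinite subsets of $\omega$ in $H[G\cap H]$ as $\langle A_n:n<\omega\rangle$.

By $(\otimes)$, some $f_0\in\mathbf V_1$ splits all the sets $\{k:A_n\cap J_k\ne\emptyset\}$. Put

$$U=\bigcup\{J_k:f_0(k)=0\}.$$

Then $U\in\mathbf V_1$ contains infinitely many $J_k$. Each $A_n\setminus U$ is infinite, since $A_n$ meets infinitely many $J_k$ with $f_0(k)=1$.

By $(\otimes)$ again, some $f_1\in\mathbf V_1$ splits every $A_n\setminus U$. Let $h$ agree with $z$ on $U$ and with $f_1$ off $U$. Then $h\in\mathbf V_1$ is Cohen over $\mathbf V$ and splits every $A_n$. Some $q\ge q_0$ in $G$ forces that $h$ splits over $H[\dot G\cap H]$. This $q$ witnesses $\psi$. ∎

**Claim 5.1.2.** $\mathbb C\times\mathrm{Levy}(\aleph_0,\lambda)$ forces $\psi(\dot h,p,H)$, where $\dot h$ names the Cohen real.

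*Proof of the claim.* Let $h$ be as in 5.1.1. Since $\lambda$ is uncountable in $\mathbf V[h]$, the factor lemma for the collapse [J, Ch. 26] shows that $\mathbf V_1$ is a $\mathrm{Levy}(\aleph_0,\lambda)$-extension of $\mathbf V[h]$. By homogeneity, in $\mathbf V[h]$ the collapse forces $\psi(h,p,H)$.

The same holds for every finite modification of $h$ in $X$, since neither $\mathbf V[h]$ nor the truth of $\psi$ is affected. Every condition of $\mathbb C$ is an initial segment of such a modification, and each modification is Cohen over $\mathbf V$. So no condition of $\mathbb C$ forces the contrary. ∎

We return to $\mathbf V$. Let $\chi>\beth_\omega(\lambda)$ be regular, so that 5.1.2 holds in $\mathcal H(\chi)$ for every $p\in\mathbb P$. Let $N\prec\mathcal H(\chi)$ be countable and contain the parameter of $\mathbb P$. Let $p\in\mathbb P\cap N$, and let $h$ be Cohen over $N$.

Let $\bar N$ be the transitive collapse of $N$, and let $\bar H,\bar\lambda$ be the images of $H,\lambda$. Choose $g$ generic for $\mathrm{Levy}(\aleph_0,\bar\lambda)$ over $\bar N[h]$, and put

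$$M=\bar N[h][g].$$

This is a candidate, although it is not the collapse of an elementary submodel of $\mathcal H(\chi)$ in any way that we can use. By 5.1.2 and elementarity, $M\models\psi(h,p,\bar H)$. Let $q\in M$ be a witness. By nep, some $q^+\ge q$ forces that $\dot G\cap M$ is generic over $M$.

Let $G\ni q^+$ be generic over $\mathbf V$. The filter $G\cap M$ contains $q$. By the forcing theorem for $M$ and absoluteness, $G\cap\bar H=G\cap N$ is generic over $\bar H$, and $h$ splits over $\bar H[G\cap N]$.

It remains to see that every subset of $\omega$ in $N[G]$ belongs to $\bar H[G\cap N]$. Given a name $\dot A\in N$ for such a set, let

$$\tau=\{(\check n,r):r\Vdash n\in\dot A\}.$$

Both $\tau$ and the dense sets deciding "$n\in\dot A$" belong to $N\cap H$, and $G\cap N$ meets each of these dense sets. So the collapse of $\tau$, evaluated by $G\cap N$, equals $\dot A[G]$.

Thus $q^+\ge p$ forces that $h$ splits over $N[\dot G]$. ∎

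By 2.5, 2.6 and 5.1, case (c) of Theorem 0.3 is proved.

**Conclusion 5.2.** Assume $\mathbf V=\mathbf L$, and let $\mathbb P$ be absolutely nep. Suppose that, absolutely, $\mathbb P$ keeps the old reals non-meagre or keeps them non-null. Then $\mathcal A$ is a $\Sigma^1_2$ completely separable mad family in $\mathbf V^{\mathbb P}$.

*Proof.* The functions splitting a given infinite set form a comeagre subset of $X$. They also have probability one if we let $h(n)=\min(n,\xi_n)$, where $\xi_0,\xi_1,\dots$ are the numbers of tails preceding the successive heads in a sequence of fair coin tosses. So either hypothesis gives $(\otimes)$, and 0.3(c) applies. ∎

**Remark 5.3.** The usual tree forcing notions are nep [Sh630, §3]. Sacks and Miller forcing keep the old reals non-meagre, and Laver forcing keeps them non-null [BaJu, Ch. 7]. With 4.2, the Laver case gives the existence theorem of [ST2]. Mathias forcing is nep but fails $(\otimes)$.

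## 6. Open problems

Our model contains an $\omega_1$-sequence of distinct reals, so by [Sh176] it contains a set which is not Lebesgue measurable.

**Problem 6.1.** Is a mad family consistent with ZF + DC + "every set of reals is Lebesgue measurable and has the Baire property"?

**Problem 6.2.** Is a mad family consistent with ZF + DC + "every set of reals is Laver measurable"?

**Problem 6.3.** In 5.1, can $(\otimes)$ be weakened to the demand that every infinite subset of $\omega$ in the extension be cut into two infinite parts by some old set?
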